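# Mixed Graviton and Scalar Bispectra in the EFT of Inflation: A Complete Boostless Bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tree-level mixed bispectra of the parity-even EFT of Inflation to all orders in derivatives. We first show that, on any slow-roll background and to all orders in perturbation theory, operators that correct the power spectra can be traded for purely cubic operators and shifts of the Hubble rate and the scalar sound speed. Exchange diagrams with quadratic insertions are therefore never needed. We then give three boundary rules that are necessary and sufficient for a set of scale-invariant bispectra to come from purely cubic operators, for any sound speed. One of them equates $\langle\gamma\zeta\zeta\rangle$ and $\langle\zeta\gamma\gamma\rangle$ along a line of complex kinematics. We construct an operator for every solution of the rules and count the solutions exactly.

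## 1 Introduction

Single-field inflation produces a curvature perturbation $\zeta$ and a graviton $\gamma_{ij}$, whose interactions are recorded in four bispectra. The simplest model was worked out in [1], and the EFT of Inflation (EFToI) [2] parametrises the corrections to it. Since the EFToI has infinitely many operators, one would like to describe its predictions directly at the level of correlators.

The boostless bootstrap [3,4] does this for scalars. It was extended in [5] to general graviton bispectra and to parity-odd mixed ones. The parity-even pure graviton bispectra of the EFToI were found in [6], to all orders in derivatives and to first order in the couplings. They were divided there into Type I, from operators that correct the power spectrum, and Type II, from operators that do not. Mixed bispectra are known in Horndeski theory [7,8] and for operators with few derivatives [9,10].

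The work closest to ours is that of Ghosh, Panchal and Ullah [11]. They checked the mixed soft limits for two operators that correct the power spectra, using exchange diagrams, and did not bootstrap such operators. For purely cubic operators they took the flat-space amplitude as input and were left with a growing number of undetermined coefficients. This leaves open which boundary functions the EFToI actually produces.

In this paper we answer that question. Section 3 shows that all higher-derivative quadratic operators are redundant. It builds on the field redefinitions of [12,9], which simplify the two-derivative action. At higher order a four-derivative correction to the tensor spectrum was retained in [9,10], and an infinite tower was retained in [6]. We remove all of them. Section 4 then classifies the bispectra of the remaining operators, with no input from amplitudes. To our knowledge both results are new.

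We work at tree level in the Bunch–Davies state, with parity-even operators treated perturbatively. Section 3 is exact in slow roll, while Section 4 concerns the scale-invariant limit.

## 2 Notations and Conventions

In unitary gauge,
$$ds^2=-N^2dt^2+g_{ij}(dx^i+N^idt)(dx^j+N^jdt),\qquad g_{ij}=a^2e^{2\zeta}(e^\gamma)_{ij},$$
with $\gamma_{ij}$ transverse and traceless. We write $H=\dot a/a$, $\epsilon=-\dot H/H^2$, and $M$ for the reduced Planck mass. The symbols $\sqrt g$, $R_{ij}$, $D_i$ and $\Delta=D^iD_i$ refer to the spatial metric. A dot on a tensor means $\partial_t-\mathcal L_{\vec N}$ acting on mixed components.

Every EFToI operator can be expanded in the *blocks*
$$n=N-1,\qquad \kappa_{ij}=K_{ij}-Hg_{ij},\qquad s_{ij}=R_{ij}-\tfrac14 g_{ij}R \tag{2.1}$$
and their derivatives. The traces are $\kappa$ and $s$. We denote by $\mathcal I^m$ the operators containing at least $m$ blocks. Following [11], we call those in $\mathcal I^3$ *purely cubic*.

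The three momenta lie in a plane with unit normal $\hat{\mathbf z}$. A leg has label $h_a=0$ for a scalar and $h_a=\pm1$ for a graviton. Its frequency is $\omega_a=c_sk_a$ or $\omega_a=k_a$ respectively, and $\omega_T=\sum_a\omega_a$. For gravitons we set
$$y_a=h_ak_a,\qquad \boldsymbol\xi_a=y_a\hat{\mathbf z}+i\,\mathbf k_a\times\hat{\mathbf z},\qquad e^{h}_{ij}=\frac{\xi_i\xi_j}{\sqrt2\,k^2}.$$
With $A=|\mathbf k_1\times\mathbf k_2|$ and $a\neq b$,
$$Z_{ab}\equiv\boldsymbol\xi_a\cdot\boldsymbol\xi_b=y_ay_b-\mathbf k_a\cdot\mathbf k_b,\qquad \boldsymbol\xi_a\cdot\mathbf k_b=\pm iA,\qquad A^2=Z_{ab}\,(y_ay_b+\mathbf k_a\cdot\mathbf k_b). \tag{2.2}$$

## 3 EFToI: Removing the quadratic operators

### 3.1 EFToI

We expand around the leading action with arbitrary $H(t)$ and $c_s(t)$,
$$S_*[H,c_s]=M^2\!\int dt\,d^3x\,N\sqrt g\Big[\tfrac12\big(R+K_{ij}K^{ij}-K^2\big)-3H^2-\dot H-\frac{\dot H}{N^2}+\epsilon H^2(c_s^{-2}-1)n^2\Big].$$
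The full action is a formal series $S=S_*+\sum_{j\ge1}\lambda^jS_j$. Each $S_j$ is a finite sum of local parity-even operators with time-dependent coefficients and no tadpole. We assume $\epsilon>0$. We also assume slow variation: $H^{\pm1}$, $\epsilon^{\pm1}$, $c_s^{\pm1}$, the couplings and their time derivatives all grow more slowly than any power of $a$.

**Result 1.** *To every order in $\lambda$ there is a local field redefinition, leaving the late-time $\zeta$ and $\gamma_{ij}$ unchanged, after which*
$$S=S_*[\tilde H,\tilde c_s]+\text{purely cubic operators}. \tag{3.1}$$

### 3.2 The reduction

Suppose (3.1) holds below order $\lambda^j$. We write $X\simeq Y$ if $\int dt\,d^3x\sqrt g\,(X-Y)$ is a sum of a surface term, a purely cubic term, and the variation of $S_*$ under a redefinition built from blocks. Such a redefinition preserves the background and maps $\mathcal I^3$ to itself. We may therefore replace $X$ by $Y$ at order $\lambda^j$, at the price of tadpole-free terms of higher order.

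**Terms with fewer than two blocks.** For any scalar $X$ and function $f(t)$,
$$f\dot X\simeq-(\dot f+fNK)X. \tag{3.2}$$
This removes time derivatives from one-block terms, and spatial derivatives give surface terms. Taking $X=1$ also eliminates $f\kappa$. Up to $\mathcal I^2$ we are left with $f_0+f_1n+f_2NR$. The absence of tadpoles sets $f_0=f_1=0$.

**Terms with two blocks.** Let $\mu=\epsilon H^2/c_s^2$. Up to $\mathcal I^2$, the equations of motion of $S_*$ and the geometric identities read (Appendix A)
$$s+H\kappa+\mu n=0,\qquad D^j\kappa_{ij}=D_i\kappa,\qquad D^js_{ij}=D_is, \tag{3.3}$$
$$\dot\kappa_{ij}=-3H\kappa_{ij}-s_{ij}+D_iD_jn,\qquad \dot s_{ij}=-2Hs_{ij}-\Delta\kappa_{ij}+D_iD_j(\kappa-Hn), \tag{3.4}$$
$$\dot n=-(3H+\dot\mu/\mu)\,n+c_s^2\kappa,\qquad \dot\kappa=-2H\kappa+\Delta n+\mu n. \tag{3.5}$$
A block multiplying any of these is $\simeq0$. Derivatives commute as they do on the background, since the corrections contain a further block.

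We can thus eliminate all time derivatives, all divergences and the trace $s$. What remains is a combination of
$$\langle b,b'\rangle_m\equiv b^{ij}\Delta^mb'_{ij}-b\,\Delta^mb'\quad(b,b'\in\{\kappa_{ij},s_{ij}\}),\qquad n\Delta^mn,\quad n\Delta^m\kappa,\quad\kappa\Delta^m\kappa .$$
By (3.3), the bracket is $\simeq0$ when one of its entries is replaced by $D_iD_j\phi$ for a scalar block $\phi$.

Now apply (3.2) to the three types of bracket. Differentiating $\Delta^m$ gives $-2mH\Delta^m$. With $L_p=\partial_t-pH$, eq. (3.4) yields
$$\begin{aligned}(L_{2m+3}f)\,\langle\kappa,\kappa\rangle_m&\simeq2f\,\langle\kappa,s\rangle_m,\\ (L_{2m+2}f)\,\langle\kappa,s\rangle_m&\simeq f\,\langle s,s\rangle_m+f\,\langle\kappa,\kappa\rangle_{m+1},\\ (L_{2m+1}f)\,\langle s,s\rangle_m&\simeq2f\,\langle\kappa,s\rangle_{m+1}.\end{aligned} \tag{3.6}$$
The first two relations express every bracket through the $\langle\kappa,\kappa\rangle_m$, which is essentially the tower kept in [6]. The third follows from the geometric identity for $\dot s_{ij}$ and is independent of them. Inserting the first two into it gives
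$$4\,(L_{2m+3}f)\,\langle\kappa,\kappa\rangle_{m+1}\simeq(L_{2m+3}L_{2m+2}L_{2m+1}f)\,\langle\kappa,\kappa\rangle_m. \tag{3.7}$$
For any slowly varying $u(t)$, the equation $L_{2m+3}f=u$ has the slowly varying solution
$$f=-a^{2m+3}\int_t^\infty dt'\,a^{-2m-3}\,u .$$
Hence (3.7) lowers $m$ whatever the coefficient, and the whole tower reduces to $\langle\kappa,\kappa\rangle_0$. In Appendix B the same method reduces the three scalar towers to $n^2$.

Note that $f\sim u/H$. The cubic terms generated can therefore carry more derivatives than the operator removed, compensated by $1/H$. This is why the reduction is not visible at a fixed order in derivatives and has no flat-space counterpart.

**The two-derivative terms.** We use $\langle\kappa,\kappa\rangle_0=K_{ij}K^{ij}-K^2+4HK-6H^2$ and integrate the term linear in $K$ by parts. Through order $\lambda^j$, and up to $\mathcal I^3$, the action becomes
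$$\int dt\,d^3x\,N\sqrt g\,\Big[\tfrac12\alpha(t)(K_{ij}K^{ij}-K^2)+\tfrac12\beta(t)R+P(t,N)\Big].$$
As in [12], set $g_{ij}=\Omega^2(t)\tilde g_{ij}$ and $dt=\varrho(t)\,d\tilde t$, with
$$\alpha\Omega^3/\varrho=\beta\Omega\varrho=M^2. \tag{3.8}$$
This restores the Einstein–Hilbert term, leaves $\zeta$ and $\gamma_{ij}$ unchanged, and maps blocks to combinations of blocks. The time dependence of $\Omega$ generates only a function of $(t,N)$ and a term $n\kappa$ of order $\lambda^j$. The latter is $\simeq n^2$ times a function of time, by Appendix B.

The background equations fix the first two Taylor coefficients of $P$ in terms of $\tilde H$. The third defines $\tilde c_s$, and the rest is purely cubic. This completes the induction.

It remains to justify dropping surface terms. In the far past they are damped by the $i\varepsilon$ prescription. For the future boundary, switch the $S_j$ off long after the modes of interest have frozen, which does not affect their correlators. All coefficients used above are local in the couplings or are integrals from $t$ to $\infty$. Every redefinition and surface term then vanishes at the final time. This establishes Result 1.

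It has three consequences.

- Every tree-level bispectrum is that of $S_*[\tilde H,\tilde c_s]$, known from [1,7], plus contact terms *linear* in the new purely cubic couplings. This holds to all orders in the original couplings.
- Each Type-I bispectrum of [6] is a multiple of the Einstein bispectrum plus a Type-II bispectrum.
- Blocks are $O(q^2)$ on a mode of soft momentum $q$. The leading soft theorems for all operators therefore reduce to those of $S_*$, with no diagram-by-diagram check.

### 3.3 Explicit checks

For constant $H$ and constant couplings, (3.6) and (3.7) give
$$\langle\kappa,\kappa\rangle_m\simeq(2m)!\,(H/2)^{2m}\langle\kappa,\kappa\rangle_0,\qquad \langle s,s\rangle_0\simeq\tfrac52H^2\langle\kappa,\kappa\rangle_0 .$$
For $c_s=1$ and $\epsilon\to0$ we also have $s=-H\kappa$ and $\kappa^2\simeq\frac52H^2n^2$. A term $M^2u\,n^2$ shifts $c_s^{-2}$ by $u/\epsilon H^2$, so it gives $\delta P_\zeta/P_\zeta=u/2\epsilon H^2$. We apply this to the two operators studied in [11].

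**(1) $(M^2/M_7^2)\,R_{ij}R^{ij}$.** Here
$$R_{ij}R^{ij}=\langle s,s\rangle_0+6s^2\simeq\tfrac52H^2\langle\kappa,\kappa\rangle_0+15H^4n^2 .$$
Thus $\alpha=M^2(1+5H^2/M_7^2)$ and $\beta=M^2$. Eq. (3.8) gives $\tilde H^2/H^2=(\alpha/M^2)^{1/2}$, so at leading order
$$\frac{\delta P_\gamma}{P_\gamma}=\frac{5H^2}{2M_7^2},\qquad n_t=-2\epsilon-\frac{5\epsilon H^2}{M_7^2},\qquad \frac{\delta P_\zeta}{P_\zeta}=\frac{15H^2}{2\epsilon M_7^2}.$$

**(2) $(M^2/M_5)\,R\,\delta K$.** Here $R\,\delta K=4s\kappa\simeq-10H^3n^2$, so $\delta P_\zeta/P_\zeta=-5H/\epsilon M_5$.

All four values agree with the in-in results of [11] at leading order in $\epsilon$.

## 4 Boostless bootstrap

We now take $\epsilon\to0$, with $c_s$ and the couplings constant, and set $H=1$. Let $\psi_{h_1h_2h_3}$ be the cubic coefficient of $\ln\Psi$ generated by the purely cubic operators. The legs are normalised to $\zeta=1$ and $\gamma_{ij}=2\xi_i\xi_j/k^2$.

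### 4.1 The rules

- **Rule 1 (form).** The coefficients factorise as
$$\psi_{000}=F_0,\qquad\psi_{h_100}=-A^2F_1,\qquad\psi_{0h_2h_3}=Z_{23}^2\,F_2^{h},\qquad\psi_{h_1h_2h_3}=Z_{12}Z_{23}Z_{31}\,F_3^{h_1h_2h_3}, \tag{4.1}$$
where $h=h_2h_3$. Each $F$ is a real polynomial in the $k_a$ divided by a power of $\omega_T$. They are homogeneous of degrees $3,-1,-1,-3$ respectively, Bose symmetric, and even under reversing all helicities.

- **Rule 2 (Manifestly Local Test [4]).** For each *scalar* leg, $\partial F/\partial k_a=0$ at $k_a=0$.

- **Rule 3 (gluing).** At $k_a=0$, the coefficient $\psi_{h_1h_2h_3}$ is the same for $h_a=+,0,-$.

In Rules 2 and 3 the other two energies are arbitrary, so $\mathbf k_a$ is a complex null vector. At $k_1=0$ one has $-A^2=\frac14(k_2^2-k_3^2)^2$ and $Z_{12}Z_{13}=-\frac12(y_2-y_3)^2Z_{23}$. At $k_2=0$ one has $Z_{23}^2=-A^2$. Rule 3 is therefore equivalent to
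$$F_0(0,k_2,k_3)=\tfrac14(k_2^2-k_3^2)^2\,F_1(0;k_2,k_3), \tag{4.2}$$
$$F_2^{\pm}(k_1;0,k_3)=F_1(k_3;k_1,0), \tag{4.3}$$
$$F_2^{h_2h_3}(0;k_2,k_3)=-\tfrac12(y_2-y_3)^2\,F_3^{h_1h_2h_3}(0,k_2,k_3). \tag{4.4}$$
The argument before the semicolon belongs to the graviton in $F_1$ and to the scalar in $F_2$. The mixed bispectra are
$$\langle\gamma\zeta\zeta\rangle'=k_1^2\,e^{h_1}_{ij}k_2^ik_2^j\,F_1\,P_\gamma P_\zeta P_\zeta,\qquad \langle\zeta\gamma\gamma\rangle'=\tfrac12k_2^2k_3^2\,e^{h_2}_{ij}e^{h_3}_{ij}\,F_2^h\,P_\zeta P_\gamma P_\gamma ,$$
with $P_\gamma=1/M^2k^3$ and $P_\zeta=1/4\epsilon c_sM^2k^3$.

That spatial diffeomorphisms relate scalar and tensor correlators is known from the Ward identities of [13,14,15]. Rule 3 is a homogeneous, finite-momentum relative of those identities. Our point is that this simple form of them completes the bootstrap.

**Result 2.** *A set of four bispectra comes from a purely cubic parity-even operator if and only if it obeys Rules 1–3.*

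### 4.2 The rules are necessary

Only the linear solution is needed. It gives
$$n=\dot\zeta,\qquad \kappa_{ij}=\tfrac12\dot\gamma_{ij}+D_iD_j\zeta,\qquad s_{ij}=-\tfrac12\Delta\gamma_{ij}-D_iD_j\zeta .$$
Rotate conformal time to $\eta=i\tau$ and let $x=\omega\tau$. The bulk-to-boundary propagator becomes $(1+x)e^{-x}$, and $D_i\to\tau k_i$. With $E_{ij}=-s_{ij}-\kappa_{ij}$, the blocks take the following values.

| Block | Scalar leg | Graviton leg |
|---|---|---|
| $n$ | $x^2e^{-x}$ | $0$ |
| $\kappa_{ij}$ | $\tau^2k_ik_j\,(1+x)e^{-x}$ | $\tau^2\xi_i\xi_j\,e^{-x}$ |
| $E_{ij}$ | $0$ | $\tau^2\xi_i\xi_j\,x\,e^{-x}$ |

By (3.4) and (3.5), any purely cubic operator is on shell a contraction of these blocks and their spatial derivatives. Its coefficient is
$$\psi=\int_0^\infty d\tau\,\tau^{-4}\,V, \tag{4.5}$$
where $V$ is the operator summed over all assignments of legs to blocks.

**Rule 1.** $V$ is $e^{-\omega_T\tau}$ times a polynomial in $\tau$ that starts at $\tau^6$. A term $\tau^d$ integrates to $(d-4)!/\omega_T^{d-3}$, which gives the stated poles and degrees. For the prefactors, note that each $\boldsymbol\xi_a$ occurs exactly twice and use (2.2).

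- One graviton gives $A^2$.
- Two gravitons give $Z_{23}^2$, $Z_{23}A^2$ or $A^4$, all divisible by $Z_{23}^2$.
- For three gravitons, as in [5], let $Y=\sum_ay_a$ and $I_c=Y-2y_c$. Then $Z_{ab}=YI_c/2$ and $A^2=YI_1I_2I_3/4$. A contraction is either $Z_{12}Z_{23}Z_{31}$ or a product of three factors, each a $Z_{ab}$ or $A^2$, with at least one $A^2$. In both cases it is divisible by $Y^3I_1I_2I_3=8Z_{12}Z_{23}Z_{31}$.

All quotients are real and even in the $y_a$.

**Rule 2.** Contractions depend on the energy of a scalar leg only through $k_a^2$. Neither $x^2e^{-x}$ nor $(1+x)e^{-x}$ has a linear term.

**Rule 3.** At $k_a=0$ the blocks $n$ and $E_{ij}$ vanish on leg $a$. A null vector in the plane obeys $\mathbf k\times\hat{\mathbf z}=\pm i\mathbf k$, so $\xi_i\xi_j=k_ik_j$. The two columns of the table then coincide, and $V$ does not depend on $h_a$.

### 4.3 The rules are sufficient

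Define the curl $(Cb)_{ij}=\varepsilon_i{}^{kl}D_kb_{lj}$. It annihilates scalar legs and multiplies graviton legs by $-ihx$. We introduce
$$\varphi_2=n,\qquad\varphi_3=c_s^2\kappa-n,\qquad\varphi_{m+2}=c_s^2\Delta\varphi_m,$$
$$W_0=\kappa_{ij},\qquad W_1=E_{ij},\qquad W_{m+2}=-C^2W_m,\qquad\widetilde W_m=CW_{m-1}.$$
From the table:

- $\varphi_m$ equals $x^me^{-x}$ on a scalar and vanishes on a graviton ($m\geq2$).
- $W_m$ equals $\tau^2\xi_i\xi_j\,x^me^{-x}$ on a graviton ($m\ge0$).
- $\widetilde W_m$ equals $-ih$ times the same expression ($m\ge1$).

By (4.5), a product of three such factors with indices $m_1,m_2,m_3$ gives a nonzero multiple of the Bose symmetrisation of
$$k_1^{m_1}k_2^{m_2}k_3^{m_3}/\omega_T^{\,p},$$
with $p$ fixed by homogeneity. A pair of $\widetilde W$'s is parity even and supplies an extra factor $h_ah_b$.

Take any solution of the rules and write each $F$ over a common power of $\omega_T$. We subtract operators in four steps. After each step the remainder still obeys the rules, because they are linear and necessary.

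1. Write $F_3=U+\sum_{a<b}h_ah_bU_{ab}$. By (4.4), $F_3$ is independent of $h_a$ at $k_a=0$, so the numerator of $U_{ab}$ is divisible by $k_ak_b$. The operators $\mathrm{tr}(W_{m_1}W_{m_2}W_{m_3})$ and $\mathrm{tr}(W_{m_1}\widetilde W_{m_2}\widetilde W_{m_3})$ then reproduce $F_3$ monomial by monomial. Subtract them.

2. Now $F_3=0$, so $F_2^h$ vanishes at $k_1=0$ by (4.4). By Rule 2 its numerator is divisible by $k_1^2$. Write $F_2^h=U+hU'$. By (4.3) the numerator of $U'$ is divisible by $k_2k_3$. Hence $\varphi_{m_1}\mathrm{tr}(W_{m_2}W_{m_3})$ and $\varphi_{m_1}\mathrm{tr}(\widetilde W_{m_2}\widetilde W_{m_3})$ reproduce $F_2^h$, and they do not contribute to $F_3$. Subtract them.

3. Now $F_2^h=0$ as well. By (4.3) and Rule 2, the numerator of $F_1$ is divisible by $k_2^2k_3^2$. It is reproduced by $W_{m_1}^{ij}D_i\varphi_{m_2}D_j\varphi_{m_3}$, which contributes to neither $F_2$ nor $F_3$. Subtract these.

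4. By (4.2) and Rule 2, the numerator of the remaining $F_0$ is divisible by $(k_1k_2k_3)^2$. It is reproduced by $\varphi_{m_1}\varphi_{m_2}\varphi_{m_3}$.

This establishes Result 2 and gives an explicit Lagrangian for every solution.

### 4.4 The mixed bispectra on their own

Suppose that nothing is known about $F_0$ and $F_3$. Eq. (4.4) still implies the soft condition
$$F_2^+(0;k,k)=0. \tag{4.6}$$

**Result 3.** *Among functions obeying Rules 1 and 2, purely cubic operators produce:*

- *every $F_1$;*
- *exactly those $F_2^\pm$ that obey (4.6) and have $F_2^+=F_2^-$ at $k_2=0$;*
- *exactly those pairs $(F_1,F_2^\pm)$ that obey (4.3) and (4.6).*

*For $p\ge4$, the numbers of independent solutions with poles of order at most $p$ are*
$$\mathcal N_{\gamma\zeta\zeta}=\Big\lfloor\frac{(p-1)^2}{4}\Big\rfloor,\qquad\mathcal N_{\zeta\gamma\gamma}=\Big\lfloor\frac{p(p-2)}{2}\Big\rfloor,\qquad\mathcal N_{\rm pair}=\mathcal N_{\gamma\zeta\zeta}+\mathcal N_{\zeta\gamma\gamma}-(p-1). \tag{4.7}$$

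Necessity follows from Result 2. For sufficiency, given $F_2^\pm$, define
$$\Phi^h(k_2,k_3)=-\frac{2F_2^h(0;k_2,k_3)}{(k_2-hk_3)^2}.$$
This has poles only at $k_2+k_3=0$, because Bose symmetry makes the zero in (4.6) a double zero. It has degree $-3$ and is independent of $h$ at $k_2=0$ and at $k_3=0$. We can therefore write
$$\Phi^h=\frac{\phi_0}{(k_2+k_3)^3}+\frac{k_2k_3\,Q^h(k_2,k_3)}{(k_2+k_3)^{r}},$$
with a constant $\phi_0$, an integer $r$ and symmetric polynomials $Q^h$. The function
$$F_3=\frac{\phi_0}{\omega_T^3}+\sum_{a<b}\frac{k_ak_b\,Q^{h_ah_b}(k_a,k_b)}{\omega_T^{r}}$$
then obeys Rule 1 and (4.4). Steps 1 and 2 realise $F_2^\pm$. If an $F_1$ obeying (4.3) is also given, step 3 realises the pair.

If only $F_1$ is given, put $v(k_1,k_3)=F_1(k_3;k_1,0)$ and choose
$$F_2^\pm=v(k_1,k_2+k_3)-4\,v(0,1)\,\frac{k_2k_3(\omega_T+3\omega_1)}{\omega_T^4}. \tag{4.8}$$
This obeys Rules 1 and 2, (4.3) and (4.6), so the previous case applies. The counting is done in Appendix C, and its first values are:

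| $p$ | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
| $\mathcal N_{\gamma\zeta\zeta}$ | 2 | 4 | 6 | 9 | 12 |
| $\mathcal N_{\zeta\gamma\gamma}$ | 4 | 7 | 12 | 17 | 24 |
| $\mathcal N_{\rm pair}$ | 3 | 7 | 13 | 20 | 29 |

Every coefficient counted here is a genuine coupling, so no further general rule can fix it.

### 4.5 Examples

**A purely cubic operator.** On shell,
$$n\,R^{ij}\delta K_{ij}=-n\,(E^{ij}+\kappa^{ij})\kappa_{ij}-n\kappa^2 .$$
Eq. (4.5) gives
$$F_2^\pm=-\omega_1^2\Big[\frac4{\omega_T^3}+\frac{6(\omega_2+\omega_3)}{\omega_T^4}\Big],\qquad F_1=-\omega_2^2\Big[\frac4{\omega_T^3}+\frac{6\omega_1+12\omega_3}{\omega_T^4}+\frac{24\,\omega_1\omega_3}{\omega_T^5}\Big]+(2\leftrightarrow3).$$
For $c_s=1$, the first expression is the shape computed in [11]. The bootstrap there gave $k_1^2(A_2\omega_T+k_2+k_3)/\omega_T^4$ with $A_2$ undetermined. This freedom is the coupling of $n\,\kappa_{ij}\kappa^{ij}$. Once $F_1$ is known, (4.3) fixes $A_2=2/3$, which is the in-in value.

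**An operator that corrects the power spectrum.** We return to $R\,\delta K$ with $c_s=1$ and now keep the cubic remainder. Products of three scalar blocks do not affect mixed bispectra, and we drop them. Let
$$J=\kappa_{ij}\kappa^{ij},\qquad X=\kappa^{ij}D_in\,D_jn .$$
The relevant nonlinear equations are $R=-4\kappa+J$, $\dot n=-3n+\kappa$ and $\dot\kappa=-2\kappa+\Delta n-J$. Applying (3.2) to $n^2$, $n\kappa$, $\kappa^2$ and $D^in\,D_in$ shows that the following combinations drop out of the action:
$$2n\kappa-3n^2,\qquad \kappa^2-2n\kappa+n\Delta n-nJ,\qquad 2\kappa\Delta n-\kappa^2-2\kappa J,\qquad 5n\Delta n-2\kappa\Delta n-2X.$$
Solving for $\kappa^2$ gives
$$R\,\delta K\;\longrightarrow\;-10\,n^2+\tfrac13(7\kappa-10n)\,J+\tfrac43X .$$
The first term shifts $c_s$. The others give, per unit coupling,
$$F_2^\pm=\frac{28k_1^3}{\omega_T^4}-\frac{4k_1^2}{\omega_T^3},$$
$$F_1=\Big[-\frac{4k_2^2}{\omega_T^3}+\frac{28k_2^3-12k_2^2k_3}{\omega_T^4}+\frac{112k_2^3k_3}{\omega_T^5}+(2\leftrightarrow3)\Big]-\frac{64k_2^2k_3^2}{\omega_T^5}.$$
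These satisfy (4.3) and (4.6). Both mixed bispectra follow for all triangle shapes, without the exchange diagram used in [11].

## 5 Conclusions

Our results can be summarised as follows.

- In perturbation theory, any parity-even EFToI action is equivalent to the leading action, with shifted $H$ and $c_s$, plus purely cubic operators. This is exact in slow roll and holds to all orders in derivatives and couplings.
- In the scale-invariant limit, Rules 1–3 characterise the bispectra of purely cubic operators exactly. Together with the known bispectra of $S_*$, this gives all tree-level parity-even bispectra of the EFToI in that limit.
- The two mixed bispectra are not independent. They are tied by (4.3), which imposes $p-1$ relations at pole order $p$. The remaining freedom is counted by (4.7).

The reduction is a statement about formal series, and we make no claim about convergence. It does not cover models such as ghost inflation, in which a higher-derivative term dominates the quadratic action. We have also not classified slow-roll corrections to the shapes, which include the non-local $O(\epsilon)$ vertices of [11], or excited initial states. It would be interesting to extend the gluing rule to those cases and to four-point functions.

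## Appendix A: The linear equations

Write the matter part of $S_*$ as $\int N\sqrt g\,P(t,N)$, so that $p=P$ and $\rho=-\partial_N(NP)$. Then $\delta p=-2M^2\epsilon H^2n$ and $\delta\rho=-2M^2\mu n$. The Einstein equations are
$$R+K^2-K_{ij}K^{ij}=\frac{2\rho}{M^2},\qquad D^jK_{ij}=D_iK,$$
$$\frac{\dot K^i{}_j}{N}+KK^i{}_j+R^i{}_j-\frac{D^iD_jN}{N}=\frac{\rho-p}{2M^2}\,\delta^i_j .$$
The first two, together with the contracted Bianchi identity, give (3.3). The third linearises to
$$\dot\kappa_{ij}+3H\kappa_{ij}+s_{ij}-D_iD_jn+g_{ij}(s+H\kappa+\mu n)=0,$$
whose last term vanishes by (3.3).

Next, $(\partial_t-\mathcal L_{\vec N})g_{ij}=2NK_{ij}=2(Hg_{ij}+b_{ij})$, where $b_{ij}=\kappa_{ij}+Hn\,g_{ij}$ at linear order. The variation of the Ricci tensor gives
$$\dot R_{ij}=-2HR_{ij}+2D^lD_{(i}b_{j)l}-\Delta b_{ij}-D_iD_jb .$$
Using the momentum constraint and subtracting a quarter of the trace yields the second equation of (3.4).

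Finally, the traces of (3.4) are $\dot\kappa=-3H\kappa-s+\Delta n$ and $\dot s=-2Hs-H\Delta n$. Combining them with $\mu n=-s-H\kappa$ gives (3.5).

## Appendix B: The scalar towers

Let $\vartheta=\dot\mu/\mu$. Applying (3.2) and (3.5) to the three scalar bilinears gives
$$\begin{aligned}(L_{2m+3}f-2\vartheta f)\,n\Delta^mn+2c_s^2f\,n\Delta^m\kappa&\simeq0,\\ (L_{2m+2}f-\vartheta f)\,n\Delta^m\kappa+c_s^2f\,\kappa\Delta^m\kappa+f\,n\Delta^{m+1}n+\mu f\,n\Delta^mn&\simeq0,\\ (L_{2m+1}f)\,\kappa\Delta^m\kappa+2f\,n\Delta^{m+1}\kappa+2\mu f\,n\Delta^m\kappa&\simeq0.\end{aligned}$$
The first eliminates $n\Delta^m\kappa$ and the second eliminates $\kappa\Delta^m\kappa$. The third then states that $n\Delta^{m+1}n$, with coefficient
$$\frac{L_{2m+1}f}{c_s^2}+L_{2m+5}\frac{f}{c_s^2}-\frac{2\vartheta f}{c_s^2}=\frac{2w}{c_s^2}\,\frac{d}{dt}\Big(\frac fw\Big),\qquad w=a^{2m+3}\mu\,c_s,$$
is equivalent to $n\Delta^mn$ times a function of time. This coefficient equals any prescribed $u(t)$ if we choose
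$$f=-w\int_t^\infty dt'\,\frac{c_s^2u}{2w}.$$
By induction all three towers reduce to $n^2$.

## Appendix C: Counting

There are $\lfloor(d+2)^2/4\rfloor$ independent homogeneous polynomials of degree $d$ in three variables that are symmetric under $2\leftrightarrow3$. For a function $P/\omega_T^p$, Rule 2 on leg $a$ is equivalent to
$$P=(\omega_b+\omega_c+p\,\omega_a)\,U(\omega_b,\omega_c)+O(\omega_a^2) \tag{C.1}$$
for some polynomial $U$, where $b,c$ are the other two legs.

**The function $F_1$.** Here $\deg P=p-1$. On leg 2,
$$U=u_0\,\omega_1^{p-2}+u_1\,\omega_1^{p-3}\omega_3+\dots$$
has $p-1$ coefficients, and Rule 2 on leg 3 requires $u_1=(p-1)u_0$.

Every such $U$ occurs. Let $P_2$ be the first term of (C.1), and let $P_3$ be its image under $2\leftrightarrow3$. Let $P_{23}$ be the part of $P_2$ that is at most linear in each of $\omega_2$ and $\omega_3$. The condition on $u_1$ makes $P_{23}$ symmetric, so $P=P_2+P_3-P_{23}$ is a solution.

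Two solutions with the same $U$ differ by $\omega_2^2\omega_3^2$ times a polynomial of degree $p-5$, symmetric under $2\leftrightarrow3$. Hence
$$\mathcal N_{\gamma\zeta\zeta}=p-2+\lfloor(p-3)^2/4\rfloor=\lfloor(p-1)^2/4\rfloor .$$

**The functions $F_2^\pm$.** Write $F_2^h=(P+h\,k_2k_3P')/\omega_T^p$, where $P$ and $P'$ have degrees $p-1$ and $p-3$. Each obeys (C.1) on leg 1. A numerator of degree $d$ then has
$$\lfloor(d+1)/2\rfloor+\lfloor d^2/4\rfloor=\lfloor(d+1)^2/4\rfloor$$
free coefficients. Condition (4.6) removes one more, so
$$\mathcal N_{\zeta\gamma\gamma}=\lfloor p^2/4\rfloor+\lfloor(p-2)^2/4\rfloor-1=\lfloor p(p-2)/2\rfloor .$$

**Pairs.** Both sides of (4.3) are functions of two energies, of degree $-1$, with a pole of order at most $p$ and obeying Rule 2 in the scalar energy. Such functions form a space of dimension $p-1$. For $p\ge4$, eq. (4.8) shows that each of them is the value at $k_2=0$ of an allowed $F_2^\pm$ with pole of order at most $p$. Therefore (4.3) imposes exactly $p-1$ conditions.
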